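\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pa}[1]{\left(#1\right)}

\title{Meromorphic type and the Nevanlinna characteristic from Taylor coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Beauduin recently expressed the order of a meromorphic function through the Hankel determinants of its Taylor coefficients. We recover the Nevanlinna characteristic itself, at every radius, from the triangular Toeplitz matrices of the coefficients. This gives an exact formula of Lindel\"of--Pringsheim form for the type, and for the generalized type with no regularity assumption on the scale. We then prove a converse to Pommerenke's inequality, which bounds the characteristic by the Hankel determinants alone and is optimal up to an absolute constant. For functions of order $\rho\ge2$, the Hankel determinants of $c_1,c_2,\dots$ give the type within a factor $O(\rho\log\rho)$, and this factor cannot be reduced.
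\end{abstract}

\tableofcontents

\section{Introduction}

Consider a power series
\[
f(z):=\sum_{n=0}^\infty c_nz^n
\]
with complex coefficients, and set $c_n:=0$ for $n<0$. Fix $0<\rho<\infty$. Entire functions of the same order are distinguished by their \emph{type}, for which there is a classical coefficient formula \cite[Lecture~1]{levin}.

\begin{theorem}[Lindel\"of--Pringsheim]\label{t:LP}
If $f$ is entire and $M(r,f):=\max_{\abs z=r}\abs{f(z)}$, then
\[
\limsup_{r\to\infty}\frac{\log^+M(r,f)}{r^\rho}=\frac1{e\rho}\limsup_{n\to\infty}n\abs{c_n}^{\rho/n}.
\]
\end{theorem}

The growth of a meromorphic function is measured by its Nevanlinna characteristic $T(r,f)$, and its type with respect to $\rho$ is
\[
\sigma:=\limsup_{r\to\infty}\frac{T(r,f)}{r^\rho}\in[0,\infty].
\]
Beauduin \cite{beauduin} found the order of such a function from the \emph{Hankel determinants}
\[
H_{n,m}:=\det A_{n,m},\qquad A_{n,m}:=(c_{n+i-j})_{0\le i,j<m}.
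\]

\begin{theorem}[Beauduin, 2026]\label{t:beauduin}
If $f$ extends meromorphically to $\mathbb C$, then
\[
\limsup_{r\to\infty}\frac{\log^+T(r,f)}{\log r}=\limsup_{n,m\to\infty}\frac{nm\log\min(n,m)}{\log(1/\abs{H_{n,m}})}.
\]
\end{theorem}

This formula does not distinguish between minimal, mean and maximal type, which raises two questions.

\begin{problem}\label{pb:type}
Is there a coefficient formula for the type of a meromorphic function, or for $T(r,f)$ itself?
\end{problem}

\begin{problem}\label{pb:hankel}
How accurately does the size of the Hankel determinants control $T(r,f)$?
\end{problem}

We allow $f$ to be any formal series, with $T(r,f):=\infty$ if it does not define a meromorphic function in $\abs z<r$. For $d\ge1$, let $s_1(B_d(r))\le\dots\le s_d(B_d(r))$ be the singular values of the triangular matrix
\[
B_d(r):=(c_{i-j}r^{i-j})_{0\le i,j<d}.
\]
The \emph{weight} of a minor with row set $I$ and column set $J$ is $\sum_{i\in I}i-\sum_{j\in J}j$. Minors of negative weight vanish, and the empty minor has weight $0$ and value $1$. For $w\ge0$, let $G_{w,d}$ be the largest modulus of a minor of weight $w$ of $(c_{i-j})_{0\le i,j<d}$, or $0$ if there is none. For example, $H_{n,m}$ is such a minor with $d=n+m$ and $w=nm$. Put
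\[
T_G(r,f):=\sup_{d\ge1,\,w\ge0}\frac{\log^+(G_{w,d}\,r^w)}{d}.
\]
Our first result solves Problem~\ref{pb:type}.

\begin{theorem}\label{t:exact}
For every power series $f$ and every $r>0$,
\begin{gather}
T(r,f)=\lim_{d\to\infty}\frac1d\sum_{j=1}^d\log^+s_j(B_d(r)),\label{e:exact}\\
T_G(r,f)\le T(r,f)\le T_G(r,f)+\log2.\label{e:TG}
\end{gather}
If $f$ extends meromorphically to $\mathbb C$, then
\begin{equation}\label{e:type}
\sigma=\frac1{e\rho}\limsup_{w/d\to\infty}\frac wd\,G_{w,d}^{\rho/w}.
\end{equation}
\end{theorem}

For Problem~\ref{pb:hankel} we need only the determinants with $n\ge m$, that is, those formed from $c_1,c_2,\dots$ alone. Put
\[
T_H(r,f):=\sup_{n\ge m\ge1}\frac{\log^+(\abs{H_{n,m}}r^{nm})}{n+m},\qquad
\sigma_H:=\frac1{e\rho}\limsup_{n\ge m\to\infty}\frac{nm}{n+m}\abs{H_{n,m}}^{\rho/(nm)}.
\]

\begin{theorem}\label{t:hankel}
There is an absolute constant $C$ such that, for every power series $f$ and all $0<r<R$,
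\begin{equation}\label{e:TH}
T_H(r,f)\le T(r,f)\le\log^+\abs{c_0}+\frac{CR}{R-r}\log\pa{\frac{eR}{R-r}}\bigl(1+T_H(R,f)\bigr).
\end{equation}
If $f$ extends meromorphically to $\mathbb C$, then
\begin{equation}\label{e:sigmaH}
\sigma_H\le\sigma\le C(1+\rho)\log(2+\rho)\,\sigma_H.
\end{equation}
Up to the value of $C$, the dependence on $R/r$ in \eqref{e:TH} and on $\rho$ in \eqref{e:sigmaH} is best possible.
\end{theorem}

In particular, $\sigma$ is zero, finite and positive, or infinite exactly when $\sigma_H$ is. Theorem~\ref{t:hankel} implies Theorem~\ref{t:beauduin} and also determines the lower order.

\section{Preliminary remarks}

\subsection{The characteristic and Hadamard's theorem}

Let $R_m$ be the supremum of the radii of the disks about $0$ in which $f$ is meromorphic with at most $m$ poles, and let $R_\infty:=\lim R_m$. Poles are always counted with multiplicity. All these radii are zero if the series diverges. For $r<R_\infty$,
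\[
T(r,f):=N(r,f)+\frac1{2\pi}\int_0^{2\pi}\log^+\abs{f(re^{i\theta})}\,d\theta,\qquad
N(r,f):=\sum_{\abs a<r}\log\frac r{\abs a},
\]
where $a$ runs over the poles. Both functions are continuous and nondecreasing \cite[Chap.~1]{goldberg}. At $r=R_\infty$ we define them by their limits from the left.

\begin{theorem}[Hadamard \cite{hadamard}]
If $R_0>0$, then for every $m\ge1$,
\[
\limsup_{n\to\infty}\abs{H_{n,m}}^{1/n}=\frac1{R_0R_1\cdots R_{m-1}}.
\]
\end{theorem}

\begin{corollary}\label{c:poles}
If $T_H(R,f)<\infty$, then $R_\infty\ge R$ and $N(R,f)\le T_H(R,f)$.
\end{corollary}

\begin{proof}
The terms with $m=1$ show that $R_0>0$. Letting $n\to\infty$ with $m$ fixed gives $\sum_{k<m}\log(R/R_k)\le T_H(R,f)$. These sums would be unbounded if $R_\infty<R$. Finally, the numbers $R_k<R$ are the moduli of the poles in $\abs z<R$.
\end{proof}

We identify a polynomial or a power series $U$ with its sequence of coefficients. We write $\norm U_p$ for the $\ell^p$ norm of this sequence and $[U]_{\le d}$ for the truncation at degree $d$. The constants $C,C_1,C_2,\dots$ are absolute.

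\subsection{Survey of earlier results}

Cantor \cite{cantor} estimated Hankel determinants by writing $f$ as a quotient of bounded functions. Pommerenke \cite[Thm.~4]{pommerenke} proved that
\begin{equation}\label{e:pomme}
\abs{H_{n,m}}r^{nm}\le e^{(n+m)T(r,f)};
\end{equation}
see \cite[\S2.4]{beauduin} for this form of his result. This is the left inequality in \eqref{e:TH}.

The closest result in the opposite direction is Beauduin's bound for $T(r,f)$ by least singular values \cite[\S3.3]{beauduin}. In our notation it gives, as $r\to\infty$,
\begin{equation}\label{e:old}
T(r,f)=O\Bigl(\bigl(1+T_H(2r,f)\bigr)\bigl(\log r+\log^+T_H(2r,f)\bigr)\Bigr),
\end{equation}
with a constant depending on $f$. This suffices for the order, but either logarithm destroys the information about the type. Beauduin notes in \cite[\S4.1]{beauduin} that the factor $\log r$ could not be eliminated from the estimates. Theorem~\ref{t:hankel} removes both logarithms. For functions with finitely many poles, Reczek obtained formulas for order and type. We refer to \cite[\S2.3]{beauduin} for this work and for that of Wilson and Edrei.

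Inside the disk of convergence, \eqref{e:exact} is a case of the Avram--Parter theorem on singular values of Toeplitz matrices \cite{avram,parter}. For $r>R_0$ the entries of $B_d(r)$ are unbounded, and the limit picks up the counting function of the poles as well. The quantity $\sum_j\log^+s_j$ is the total logarithmic size of a matrix, which O.~Nevanlinna \cite{olavi} used to study matrix-valued meromorphic functions.

\subsection{Proof of the lower bounds}

We begin by extending \eqref{e:pomme} to all minors, using the same quotient representation as Cantor and Pommerenke. Let
\[
\Delta_d(r):=\prod_{j=1}^d\max\bigl(1,s_j(B_d(r))\bigr)=\max_{0\le k\le d}\norm{\wedge^kB_d(r)},
\]
where $\wedge^k$ is the $k$th exterior power and the norm is the operator norm. The norm of the matrix polynomial $\wedge^kB_d(z)$ depends only on $\abs z$, because rotating $z$ conjugates $B_d(z)$ by a diagonal unitary matrix. By the maximum principle, the continuous function $\Delta_d$ is therefore nondecreasing.

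\begin{proposition}\label{p:lower}
For all $d\ge1$, $w\ge0$ and $r>0$,
\[
G_{w,d}\,r^w\le\Delta_d(r)\le e^{dT(r,f)}.
\]
Consequently, $T_H(r,f)\le T_G(r,f)\le T(r,f)$.
\end{proposition}

\begin{proof}
A minor of weight $w$ of $B_d(r)$ is $r^w$ times the same minor of $B_d(1)$, and it is an entry of some $\wedge^kB_d(r)$. This gives the first inequality.

For the second, continuity and rescaling allow us to assume that $r=1<R_\infty$ and that no pole lies on the unit circle. Let $g$ be the Blaschke product of the poles of $f$ in the unit disk, multiplied by the outer function with boundary modulus $1/\max(1,\abs f)$. Then $g$ and $h:=gf$ are holomorphic and bounded by $1$ in the disk, and $\abs{g(0)}=e^{-T(1,f)}$.

Write $B_f,B_g,B_h$ for the matrices $B_d(1)$ of these three functions. They represent multiplication modulo $z^d$, so $B_f=B_hB_g^{-1}$, and $B_g,B_h$ are contractions. All singular values of $B_g^{-1}$ are thus at least $1$, and
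\[
\norm{\wedge^kB_f}\le\norm{\wedge^kB_g^{-1}}\le\abs{\det B_g}^{-1}=e^{dT(1,f)}.\qedhere
\]
\end{proof}

\subsection{Overview and methodology}

In Section~\ref{s:toeplitz} we prove \eqref{e:exact} and \eqref{e:TG} through an extremal problem for pairs of $H^2$ functions. Section~\ref{s:hankel} contains the proof of \eqref{e:TH}. As in \cite{beauduin}, we write $f$ as a telescoping series of rational approximants. The new point is to use all the singular values of $A_{n,m}$. If the determinant is small, then either a few singular values are extremely small or many are moderately small. The first case gives a very accurate approximant. The second gives an approximant that allows us to skip many values of $n$. Balancing accuracy against step length removes the second logarithm in \eqref{e:old}, and letting $m$ grow along the series removes the first. In Section~\ref{s:type} we deduce the coefficient formulas and prove optimality.

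\section{Singular values of the triangular matrix}\label{s:toeplitz}

\subsection{An extremal problem}

Put $D_0(f):=1$, $D_d(f):=\det\bigl(I+B_d(1)^*B_d(1)\bigr)$ and, for $r<R_\infty$,
\[
T^\circ(r,f):=N(r,f)+\frac1{4\pi}\int_0^{2\pi}\log\bigl(1+\abs{f(re^{i\theta})}^2\bigr)\,d\theta.
\]
Up to an additive constant, this is the Ahlfors--Shimizu characteristic. The next proposition adapts Szeg\H o's minimum problem \cite{grenander}. It is also related to the Plancherel identity for the $SU(2)$ nonlinear Fourier transform on a half-line, for which see \cite{alexis}.

\begin{proposition}\label{p:szego}
The ratios $D_{d+1}(f)/D_d(f)$ are nondecreasing, so that they and $D_d(f)^{1/d}$ have a common limit $\kappa\in[1,\infty]$.
\begin{enumerate}
\item[(a)] If $\kappa<\infty$, then $R_\infty\ge1$.
\item[(b)] If $R_\infty>1$ and no pole lies on the unit circle, then $\log\kappa=2T^\circ(1,f)$.
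\end{enumerate}
\end{proposition}

\begin{proof}
Let $v_k:=(z^k,[z^kf]_{\le d})\in\ell^2\oplus\ell^2$. The Gram determinant of $v_0,\dots,v_d$ is $D_{d+1}(f)$, and that of $v_1,\dots,v_d$ is $D_d(f)$. Their ratio is the squared distance from $v_0$ to the span of the other vectors:
\begin{equation}\label{e:min}
\frac{D_{d+1}(f)}{D_d(f)}=\min\bigl\{\norm Q_2^2+\norm{[Qf]_{\le d}}_2^2:\ \deg Q\le d,\ Q(0)=1\bigr\}.
\end{equation}
Truncating a minimizer shows that the ratios are nondecreasing.

Suppose that $\kappa<\infty$. A subsequence of the minimizers converges coefficientwise to a series $g$ with $g(0)=1$. With $h:=gf$, Fatou's lemma gives $\norm g_2^2+\norm h_2^2\le\kappa$. Hence $f=h/g$ is meromorphic in the unit disk, which proves (a). Its poles are zeros of $g$. By Jensen's formula and the concavity of the logarithm, for $t<1$,
\begin{equation}\label{e:kappa}
2T^\circ(t,f)\le\frac1{2\pi}\int_0^{2\pi}\log\bigl(\abs{g(te^{i\theta})}^2+\abs{h(te^{i\theta})}^2\bigr)\,d\theta\le\log\kappa.
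\end{equation}

Under the assumptions of (b), let $g$ now be the Blaschke product of the poles in the unit disk, multiplied by the outer function with boundary modulus $(1+\abs f^2)^{-1/2}$. Then $\norm g_2^2+\norm{gf}_2^2=1$ and $\abs{g(0)}=e^{-T^\circ(1,f)}$. Taking $Q=[g]_{\le d}/g(0)$ in \eqref{e:min} gives $\log\kappa\le2T^\circ(1,f)$. Letting $t\to1$ in \eqref{e:kappa} gives the reverse inequality.
\end{proof}

\subsection{A limit theorem}

\begin{proof}[Proof of \eqref{e:exact} and \eqref{e:TG}]
We have to show that $d^{-1}\log\Delta_d(r)\to T(r,f)$. Rescale so that $r=1$, and write $s_j:=s_j(B_d(1))$. Since $D_d(f)=\prod_j(1+s_j^2)$,
\begin{equation}\label{e:DDelta}
\Delta_d(1)^2\le D_d(f)\le2^d\Delta_d(1)^2.
\end{equation}
If $R_\infty<1$, the limit is therefore infinite by Proposition~\ref{p:szego}(a).

Suppose next that $R_\infty>1$ and that no pole lies on the unit circle. Put
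\[
u_j:=\frac{s_j^2}{1+s_j^2},\qquad u(\theta):=\frac{\abs{f(e^{i\theta})}^2}{1+\abs{f(e^{i\theta})}^2}.
\]
For $-1<x<1$, apply Proposition~\ref{p:szego}(b) to $f$ and to $\sqrt{1+x}\,f$. The counting functions cancel, and we get
\[
\frac1d\sum_{j=1}^d\log(1+xu_j)=\frac1d\log\frac{D_d(\sqrt{1+x}\,f)}{D_d(f)}\longrightarrow\frac1{2\pi}\int_0^{2\pi}\log(1+xu(\theta))\,d\theta.
\]
Expansion in powers of $x$ shows that every weak limit point of the measures $d^{-1}\sum_j\delta_{u_j}$ on $[0,1]$ has the same moments as the distribution of $u$. These measures thus converge to that distribution. Now
\[
2\log^+s_j=\log(1+s_j^2)+\log\max(u_j,1-u_j),
\]
and the last term is a continuous function of $u_j\in[0,1]$. Averaging over $j$ gives
\[
\frac2d\log\Delta_d(1)\longrightarrow2T^\circ(1,f)+\frac1{2\pi}\int_0^{2\pi}\log\max(u,1-u)\,d\theta=2T(1,f).
\]

In the remaining cases, $1$ is a limit from the left of radii $t<R_\infty$ whose circles contain no pole. As $\Delta_d$ is nondecreasing,
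\[
\liminf_{d\to\infty}\frac1d\log\Delta_d(1)\ge T(t,f)\longrightarrow T(1,f).
\]
Proposition~\ref{p:lower} supplies the matching upper bound, and \eqref{e:exact} follows.

By the Cauchy--Binet formula, $D_d(f)$ is the sum of the squared moduli of the $\binom{2d}d\le4^d$ minors of $B_d(1)$. With \eqref{e:DDelta}, this gives $d^{-1}\log\Delta_d(1)\le T_G(1,f)+\log2$. Letting $d\to\infty$ proves the right inequality in \eqref{e:TG}. The left one is in Proposition~\ref{p:lower}.
\end{proof}

By Proposition~\ref{p:lower}, the limit in \eqref{e:exact} is also a supremum. The case $r=1$ of \eqref{e:TG} gives the following criterion.

\begin{corollary}
A power series defines a meromorphic function of bounded characteristic in the unit disk if and only if there is a $\lambda>0$ such that, for every $d$, all minors of $(c_{i-j})_{0\le i,j<d}$ have modulus at most $\lambda^d$.
\end{corollary}

\section{Singular values of the Hankel matrix}\label{s:hankel}

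\subsection{Rational approximants}

Prokhorov's approximants, described in \cite[\S3.1]{beauduin}, take as denominator a singular vector for the least singular value. They correspond to $j=1$ in the following construction.

\begin{lemma}\label{l:approx}
Let $n,m\ge1$. There are an integer $1\le j\le m$ and polynomials $P,Q,E$, with $\deg P<n$ and $\deg Q,\deg E<m$, such that
\[
Qf=P+z^nE+O(z^{n+m+j-1}),\qquad\norm Q_2=1,\qquad\norm E_2\le\abs{H_{n,m}}^{1/m}\pa{\frac{ej}m}^{3m}.
\]
\end{lemma}

\begin{proof}
Let $s_1\le\dots\le s_m$ be the singular values of $A_{n,m}$. Since $\prod_js_j=\abs{H_{n,m}}$ and $\prod_{j=1}^m(ej/m)\ge1$, some $j$ satisfies $s_j\le\abs{H_{n,m}}^{1/m}(ej/m)^{3m}$.

The matrix $A_{n,m}$ sends a polynomial $Q$ of degree less than $m$ to the coefficients of $Qf$ of degrees $n,\dots,n+m-1$. On a subspace of dimension $j$ we have $\norm{A_{n,m}Q}_2\le s_j\norm Q_2$. This subspace contains a unit vector $Q$ for which the next $j-1$ coefficients of $Qf$ vanish. Take $P:=[Qf]_{\le n-1}$ and $E:=A_{n,m}Q$.
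\end{proof}

The additional vanishing lets us compare approximants whose indices differ by as much as $j$. For consecutive indices, the comparison below is the one used in \cite[\S3.2]{beauduin}.

\begin{lemma}\label{l:compare}
Let $(j,P,Q,E)$ and $(\tilde\jmath,\tilde P,\tilde Q,\tilde E)$ be given by Lemma~\ref{l:approx} for $(n,m)$ and $(\tilde n,\tilde m)$, where $\tilde n=n+j$ and $m\le\tilde m\le m+j$. Then
\[
\norm{\tilde PQ-P\tilde Q}_1\le\tilde m\bigl(\norm E_2+\norm{\tilde E}_2\bigr).
\]
\end{lemma}

\begin{proof}
We have
\[
\tilde PQ-P\tilde Q=\tilde Q(Qf-P)-Q(\tilde Qf-\tilde P)=z^n\tilde QE-z^{\tilde n}Q\tilde E+O(z^{n+m+j-1}).
\]
The left-hand side has degree at most $\max(\tilde n+m,n+\tilde m)-2=n+m+j-2$. It is therefore a truncation of $z^n\tilde QE-z^{\tilde n}Q\tilde E$, and its $\ell^1$ norm is at most $\norm{\tilde Q}_1\norm E_1+\norm Q_1\norm{\tilde E}_1$. Each of these four polynomials has at most $\tilde m$ terms, so the Cauchy--Schwarz inequality finishes the proof.
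\end{proof}

As is customary for Pad\'e approximants \cite{pommerenke73}, we bound the denominators from below outside a small exceptional set. We use Cartan's lemma \cite[Lecture~11]{levin}: for $h>0$, a monic polynomial of degree $k$ has modulus at least $(h/e)^k$ outside a union of disks whose radii sum to at most $2h$.

\begin{lemma}\label{l:cartan}
Let $\deg Q\le m$, $\norm Q_2=1$ and $0<\eta\le1$. For all $t\in(0,1)$ outside a set of measure at most $\eta$,
\[
\min_{\abs z=t}\abs{Q(z)}\ge(\eta/40)^m.
\]
\end{lemma}

\begin{proof}
Write $Q(z)=a\prod_{\abs\zeta\le2}(z-\zeta)\prod_{\abs\zeta>2}(1-z/\zeta)$, where the products have $k$ and $l$ factors. Then $1\le M(1,Q)\le\abs a\,3^k(3/2)^l$. For $\abs z=t<1$, it follows that
\[
\abs{Q(z)}\ge\abs a\,2^{-l}\prod_{\abs\zeta\le2}\bigl|t-\abs\zeta\bigr|\ge3^{-m}\prod_{\abs\zeta\le2}\bigl|t-\abs\zeta\bigr|.
\]
Apply Cartan's lemma to the last product with $h=\eta/4$, and use $12e<40$.
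\end{proof}

\subsection{A converse to Pommerenke's inequality}

\begin{proof}[Proof of \eqref{e:TH}]
The left inequality is in Proposition~\ref{p:lower}. For the right one, assume that $T_H(R,f)<\infty$. By Corollary~\ref{c:poles}, $f$ is meromorphic in $\abs z<R$. Since $T$ is nondecreasing, it is enough to treat $r\ge R/2$. After rescaling, $r=e^{-\delta}$ and $R=e^\delta$ with $0<\delta<1/2$. Put
\[
K:=\left\lceil\frac{4(1+T_H(R,f))}\delta\right\rceil.
\]
For $n\ge1$ and $m=\min(n,K)$, we have $n+m\le2n$ and $Kn/m\le K+n$. The definition of $T_H$ gives
\begin{equation}\label{e:Hsmall}
\abs{H_{n,m}}^{1/m}\le\exp\pa{\frac{\delta Kn}{2m}-\delta n}\le e^{K-\delta n/2}.
\end{equation}

\emph{The approximants.} Start with $n_0:=1$. Given $n_i$, put $m_i:=\min(n_i,K)$, let $(j_i,P_i,Q_i,E_i)$ be given by Lemma~\ref{l:approx} for $(n_i,m_i)$, and put $n_{i+1}:=n_i+j_i$. Then $P_0/Q_0=c_0$ and
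\[
m_i\le m_{i+1}\le m_i+j_i\le2m_i.
\]
By \eqref{e:Hsmall} and Lemmas~\ref{l:approx} and~\ref{l:compare}, for $\abs z\le1$,
\begin{equation}\label{e:step}
\epsilon_i:=\norm{E_i}_2\le e^{K-\delta n_i/2}\pa{\frac{ej_i}{m_i}}^{3m_i},\qquad
\left|\frac{P_{i+1}}{Q_{i+1}}-\frac{P_i}{Q_i}\right|\le\frac{K(\epsilon_i+\epsilon_{i+1})}{\abs{Q_iQ_{i+1}}}.
\end{equation}
In particular, $\epsilon_i\to0$.

\emph{Convergence.} Let $q$ be the monic polynomial whose zeros are the poles of $f$ in $\abs z\le1$. Each such pole contributes at least $\delta$ to $N(R,f)$, so $\deg q\le K$ by Corollary~\ref{c:poles}. The function $qf=\sum_kb_kz^k$ is holomorphic on the closed unit disk, so $\sum_k\abs{b_k}<\infty$.

For large $i$ we have $m_i=K$. The series $q(Q_if-P_i)$ then agrees with $z^{n_i}qE_i$ in degrees less than $n_i+K$. In all other degrees it agrees with $Q_i\,qf$, because $\deg(qP_i)<n_i+K$. Hence
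\[
\norm{q(Q_if-P_i)}_1\le\sqrt K\Bigl(\norm q_1\epsilon_i+\sum_{k>n_i}\abs{b_k}\Bigr)\longrightarrow0.
\]
Along a subsequence, $Q_i$ tends to a polynomial of norm one. Along that subsequence, $P_i/Q_i\to f$ at all but finitely many points of the closed unit disk.

\emph{Choice of a circle.} We give each approximant an exceptional set proportional to its step length. Put
\[
\eta_i:=\frac{\delta Kj_i}{20(K+n_i)^2}.
\]
Since $K+n_{i+1}\le2(K+n_i)$,
\[
\sum_{i\ge0}\eta_i\le\frac\delta{10}\sum_{i\ge0}\pa{\frac K{K+n_i}-\frac K{K+n_{i+1}}}\le\frac\delta{10}.
\]
For each $i$, apply Lemma~\ref{l:cartan} to both $Q_i$ and $Q_{i+1}$ with $\eta=\max(\eta_i,\eta_{i+1})$. The exceptional sets have total measure at most $4\delta/10<1-e^{-\delta}$, so some $t\in(r,1)$ avoids all of them. As $m_i+m_{i+1}\le3m_i\le3m_{i+1}$, on $\abs z=t$ we have
\[
\abs{Q_iQ_{i+1}}\ge(\eta_l/40)^{3m_l}\qquad\text{for both }l=i\text{ and }l=i+1.
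\]
We sum the differences in \eqref{e:step} and use the convergence just proved. At all but finitely many points of this circle, we obtain
\begin{equation}\label{e:sum}
\abs{f-c_0}\le2K\sum_{i\ge0}\epsilon_i\pa{\frac{40}{\eta_i}}^{3m_i}.
\end{equation}

\emph{Summation.} The step length $j_i$ cancels when we insert the bound for $\epsilon_i$:
\[
\epsilon_i\pa{\frac{40}{\eta_i}}^{3m_i}\le e^{K-\delta n_i/2}\pa{\frac K{m_i}}^{3m_i}\pa{\frac{800e}\delta\Bigl(1+\frac{n_i}K\Bigr)^2}^{3m_i}\le\pa{\frac{C_1}\delta}^{9K}e^{-\delta n_i/4}.
\]
The last inequality uses $m_i\le K$, $(K/m_i)^{m_i}\le e^K$ and $1+n_i/K\le(24/\delta)e^{\delta n_i/(24K)}$. The $n_i$ are distinct positive integers, so $\sum_ie^{-\delta n_i/4}\le4/\delta$. Thus the right-hand side of \eqref{e:sum} is at most $(C_2/\delta)^{10K}$, with $C_2\ge1$. By Corollary~\ref{c:poles},
\[
T(r,f)\le T(t,f)\le\log^+\abs{c_0}+\log2+10K\log\frac{C_2}\delta+T_H(R,f).
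\]
Since $K\le5(1+T_H(R,f))/\delta$ and $1/\delta\le2R/(R-r)$, this proves \eqref{e:TH}.
\end{proof}

\section{Type from the coefficients}\label{s:type}

From now on, $f$ is meromorphic in $\mathbb C$ and holomorphic at $0$.

\subsection{Generalized type}

Let $g:[t_0,\infty)\to(0,\infty)$ be any function with $g(t)/t\to\infty$. Following the notation of \cite[\S4.3]{beauduin}, put
\[
g^\sharp(x):=\inf_{t>x}\frac{g(t)}{t-x},\qquad g^\sharp(\infty):=\infty.
\]
This is positive for large $x$. The next lemma is the usual duality argument for maximal terms.

\begin{lemma}\label{l:lines}
Consider a family of pairs $(a,\nu)\in[-\infty,\infty)\times[0,\infty)$ in which $\nu$ is unbounded. Suppose that $\Lambda(t):=\sup\max(0,a+\nu t)$ is finite for every real $t$. Then
\[
\limsup_{t\to\infty}\frac{\Lambda(t)}{g(t)}=\limsup_{\nu\to\infty}\frac\nu{g^\sharp(-a/\nu)}.
\]
\end{lemma}

\begin{proof}
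For $\nu>0$, write $x:=-a/\nu$, so that $a+\nu t=\nu(t-x)$. Since $x\ge t-\Lambda(t)/\nu$ for every $t$, we have $x\to\infty$ as $\nu\to\infty$.

Let $\tau>0$. If $\Lambda(t)\le\tau g(t)$ for $t\ge t_1$, then $\nu\le\tau g^\sharp(x)$ as soon as $x\ge t_1$. Conversely, suppose that $\nu\le\tau g^\sharp(x)$ whenever $\nu\ge\nu_1$. These pairs satisfy $\nu(t-x)\le\tau g(t)$ for all $t\ge t_0$. The other pairs satisfy $a+\nu t\le\Lambda(0)+\nu_1t=o(g(t))$. Hence $\Lambda(t)\le\tau g(t)$ for large $t$.
\end{proof}

\begin{theorem}\label{t:gtype}
For every positive function $g$ with $g(t)/t\to\infty$,
\[
\limsup_{r\to\infty}\frac{T(r,f)}{g(\log r)}=\limsup_{w/d\to\infty}\frac{w/d}{g^\sharp\bigl(\frac1w\log\frac1{G_{w,d}}\bigr)}.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l:lines} to the pairs $(d^{-1}\log G_{w,d},\,w/d)$ and use \eqref{e:TG}.
\end{proof}

For the maximum modulus of entire functions, the corresponding formula requires a condition on $g$, by a theorem of Hlova and Filevych recalled in \cite[\S4.3]{beauduin}. No condition is needed here because the error in \eqref{e:TG} is bounded.

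\begin{proof}[Proof of \eqref{e:type} and \eqref{e:sigmaH}]
For $g(t)=e^{\rho t}$ we have $g^\sharp(x)=e\rho\,e^{\rho x}$, and Theorem~\ref{t:gtype} becomes \eqref{e:type}. The slopes $\nu=nm/(n+m)$ that occur in $T_H$ lie between $m/2$ and $m$, so Lemma~\ref{l:lines} also gives
\begin{equation}\label{e:sigmaHT}
\sigma_H=\limsup_{r\to\infty}\frac{T_H(r,f)}{r^\rho}.
\end{equation}
Now take $R=r(2+\rho)/(1+\rho)$ in \eqref{e:TH}. Then $R/(R-r)=2+\rho$ and $R^\rho\le er^\rho$, which proves \eqref{e:sigmaH}.
\end{proof}

\subsection{Order and lower order}

\begin{corollary}\label{c:order}
Let $L$ be positive, nondecreasing and unbounded, and suppose that
\begin{equation}\label{e:scale}
L\bigl(t+e^{-cL(t)}\bigr)\sim L(t)\qquad\text{for every }c>0.
\end{equation}
Then the quotients
\[
\frac{\log^+T(r,f)}{L(\log r)}\qquad\text{and}\qquad\frac{\log^+T_H(r,f)}{L(\log r)}
\]
have the same upper limit and the same lower limit as $r\to\infty$. This remains true if $T$ and $T_H$ are both divided by $\log r$.
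\end{corollary}

\begin{proof}
We have $T_H\le T$. For $1\le t<t'\le t+1$, \eqref{e:TH} gives
\[
\log^+T(e^t,f)\le\log^+T_H(e^{t'},f)+2\log\frac1{t'-t}+O(1).
\]
The same holds with the two characteristics divided by $t$ and $t'$, respectively. For the upper limits, take $t':=t+e^{-cL(t)}$. For the lower limits, start from $t'$ and take $t:=t'-e^{-cL(t')}$. In both cases $t'\le t+e^{-cL(t)}$, so $L(t')\sim L(t)$, and the error term is at most $2cL(t')+O(1)$. Divide by $L(t)$, pass to the limit, and let $c\to0$.
\end{proof}

Beauduin's generalized order $\rho_L$ is the upper limit of $\log^+(T(r,f)/\log r)/L(\log r)$. It is defined for scales with $L(t+te^{-cL(t)})\sim L(t)$, and these satisfy \eqref{e:scale}. Put $x_{n,m}:=\frac1{nm}\log(1/\abs{H_{n,m}})$. If $m\le e^{qL(x_{n,m})}$ for all $n\ge m$ with $m$ large, then these pairs satisfy
\[
\frac{nm}{n+m}(t-x_{n,m})\le te^{qL(t)}
\]
for large $t$. The pairs with bounded $m$ contribute $O(t)$ to $T_H(e^t,f)$. Corollary~\ref{c:order} therefore gives
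\[
\rho_L\le\limsup_{n\ge m\to\infty}\frac{\log m}{L(x_{n,m})}.
\]
This recovers the difficult half of the formula $\rho_L=\limsup_{n,m\to\infty}\log\min(n,m)/L(x_{n,m})$ of \cite[\S4.5]{beauduin}, whose other half is deduced there from \eqref{e:pomme}. Theorem~\ref{t:beauduin} is the case $L(t)=t$.

\subsection{Optimality of the bounds}

By Corollary~\ref{c:poles}, $\sigma_H=\sigma$ whenever $N(r,f)\sim T(r,f)$. To make $\sigma/\sigma_H$ large, we use coefficients whose phase turns at a slowly varying speed. The slow variation makes the rows of $A_{n,m}$ nearly dependent, while the changing speed makes $f$ large in a whole sector.

\begin{theorem}\label{t:sharp}
There are absolute constants $\beta,c>0$ such that, for every $\rho\ge2$, the entire function
\[
f(z):=\sum_{k=1}^\infty k^{-k/\rho}e^{i\beta\psi(k)}z^k,\qquad\psi(x):=x\sin\log x,
\]
satisfies $0<\sigma<\infty$ and $\sigma\ge c\,\sigma_H\,\rho\log\rho$.
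\end{theorem}

\begin{proof}
By Theorem~\ref{t:LP}, $\sigma\le1/(e\rho)$. We show that $\sigma_H\le C/(\rho^2\log\rho)$ and $\sigma\ge1/(C\rho)$. Note that
\[
\psi'(x)=\sin\log x+\cos\log x,\qquad\psi''(x)=\frac{\cos\log x-\sin\log x}x.
\]

\emph{The determinants.} Fix $n\ge m\ge16$. For $\operatorname{Re}\zeta>0$, put
\[
b(\zeta):=\exp\pa{-\frac\zeta\rho\log\frac\zeta n+i\beta\bigl(\psi(\zeta)-\psi(n)-\psi'(n)(\zeta-n)\bigr)}.
\]
For integers $k\ge1$ we have $b(k)=uv^kn^{k/\rho}c_k$, where $u$ and $v$ have modulus one and do not depend on $k$. Hence
\[
n^{nm/\rho}\abs{H_{n,m}}=\bigl|\det\bigl(b(n+p-j)\bigr)_{0\le p,j<m}\bigr|.
\]
Every entry of this matrix has modulus at most $e^{n/\rho}$.

Let $X:=\sqrt{nm}/4$, and let $\Omega$ be the convex set of points at distance at most $X$ from the segment $[n-m/2,n+m]$. On $\Omega$ we have $\operatorname{Re}\zeta\ge n/4$, $\abs\zeta\le9n/4$ and $\abs{\zeta-n}^2\le2nm$. Thus $\zeta\log(\zeta/n)=O(n)$ and $\psi''(\zeta)=O(1/n)$ on $\Omega$, with absolute constants. By Taylor's formula,
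\[
\sup_\Omega\abs b\le e^{C_3n/\rho+C_3\beta m}
\]
for some $C_3\ge1$ independent of $\beta$. Choose $\beta:=(\log2)/(32C_3)$ and put $l:=\lfloor m/16\rfloor\ge m/32$, so that $e^{C_3\beta m}\le2^l$. On the segment, Cauchy's estimate gives
\begin{equation}\label{e:deriv}
\abs{b^{(l)}}\le\pa{\frac{2l}X}^le^{C_3n/\rho}\le\pa{\frac m{4n}}^{l/2}e^{C_3n/\rho}.
\end{equation}

Replace each row of index $p\ge m/2+l$ by the $l$th backward difference of the original rows $p-l,\dots,p$. This operation is triangular with unit diagonal, so it preserves the determinant. At least $m/4$ rows are replaced. Their new entries are averages of $b^{(l)}$ over the segment, and so obey the bound \eqref{e:deriv}. Expanding the determinant gives
\[
n^{nm/\rho}\abs{H_{n,m}}\le m!\,e^{C_3nm/\rho}\pa{\frac m{4n}}^{m^2/256}.
\]
With $x:=m/n\in(0,1]$, it follows that
\[
\frac{nm}{n+m}\abs{H_{n,m}}^{\rho/(nm)}\le m^{\rho/m}e^{C_3}\,x\,(x/4)^{\rho x/256}.
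\]
If $x\le\rho^{-1/2}$, then $x(x/4)^{\rho x/256}\le xe^{-x\rho(\log\rho)/512}\le512/(\rho\log\rho)$. If $x\ge\rho^{-1/2}$, the same quantity is at most $4^{-\sqrt\rho/256}\le C_4/(\rho\log\rho)$. Letting $m\to\infty$ proves the bound for $\sigma_H$.

\emph{The characteristic.} For large real $\nu$, put $z_\nu:=(e\nu)^{1/\rho}e^{-i\beta\psi'(\nu)}$. Up to a unimodular factor independent of $k$, the term $e^{-\nu/\rho}c_kz_\nu^k$ equals
\[
\exp\pa{-\frac\nu\rho\,\phi\Bigl(\frac k\nu\Bigr)+i\beta\bigl(\psi(k)-\psi(\nu)-\psi'(\nu)(k-\nu)\bigr)},\qquad\phi(y):=y\log y-y+1.
\]
Write $k=\nu+\xi\sqrt\nu$. As $\nu\to\infty$, this expression is $e^{-a_\nu\xi^2/2}+o(1)$, uniformly for bounded $\xi$. Here $a_\nu:=1/\rho-i\beta\nu\psi''(\nu)$ stays in a compact subset of the open right half-plane. For every $k$, the modulus of the expression is at most $\exp(-\min(\xi^2,\abs\xi)/(C_5\rho))$, because $\phi(y)\ge\min((y-1)^2,\abs{y-1})/C_5$. Comparing the sum with the Gaussian integral, we obtain
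\[
\abs{f(z_\nu)}=e^{\nu/\rho}\sqrt\nu\,\Bigl(\sqrt{2\pi/\abs{a_\nu}}+o(1)\Bigr).
\]
In particular, $\log\abs{f(z_\nu)}>\nu/\rho$ for all large $\nu$.

For large $r$, put $\nu_0:=e^{-2\pi-2}r^\rho$. As $\nu$ runs over $[\nu_0,e^{2\pi}\nu_0]$, the point $z_\nu$ stays in $\abs z<r$ and meets every ray $\arg z=\theta$ with $\abs\theta\le\beta$. In this disk, $\log\abs f$ is bounded above by the Poisson integral of $\log^+\abs{f(re^{i\theta})}$. The radial maximal function of that integral therefore exceeds $\nu_0/\rho$ on an arc of length $2\beta$. By the Hardy--Littlewood weak type inequality \cite[Chap.~I]{garnett}, the set where it exceeds $\lambda$ has measure at most $C_6T(r,f)/\lambda$. Hence $T(r,f)\ge2\beta\nu_0/(C_6\rho)$, which proves the bound for $\sigma$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:hankel}]
Theorem~\ref{t:sharp} shows that the factor in \eqref{e:sigmaH} is optimal for $\rho\ge2$. Next, fix a ratio $R/r=e^{1/\rho}$ with $\rho\ge2$. Suppose that the function of Theorem~\ref{t:sharp} satisfies $T(r,f)\le\omega\,T_H(R,f)+O(1)$ as $r\to\infty$. Then $\sigma\le e\omega\sigma_H$ by \eqref{e:sigmaHT}, so $\omega\ge(c/e)\rho\log\rho$. This is comparable to the factor in \eqref{e:TH}. For $\rho<2$, and for $R/r>e^{1/2}$, the two factors are bounded. They cannot be replaced by anything less than $1$: take a function of positive finite type with $N(r,f)\sim T(r,f)$ for \eqref{e:sigmaH}, and $f(z)=1/(1-z)$ for \eqref{e:TH}.
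\end{proof}

By Proposition~\ref{p:lower}, the inequalities \eqref{e:TH} and \eqref{e:sigmaH} remain valid if the determinants with $n<m$ are admitted in $T_H$ and $\sigma_H$. We have not determined the best factors for that variant. It does not give an exact formula either. For $f(z)=e^z$ and $\rho=1$, the classical evaluation is
\[
\frac1{H_{n,m}}=\prod_{p=1}^m\prod_{j=1}^n(p+j-1).
\]
By concavity,
\[
\log\frac{p+j-1}{n+m}\ge\frac m{n+m}\log\frac{p-1/2}m+\frac n{n+m}\log\frac{j-1/2}n,
\]
and the average of the right-hand side over $p$ and $j$ is at least $\int_0^1\log y\,dy=-1$. Thus $H_{n,m}^{1/(nm)}\le e/(n+m)$ for all $n,m\ge1$. The enlarged $\sigma_H$ is then at most $1/4$, whereas $\sigma=1/\pi$. Formula \eqref{e:type} therefore fails if its minors are restricted to the $H_{n,m}$.

\end{document}
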